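\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\proofname}{\rm\bf Proof}

\def \Z {\mathbb{Z}}
\def \R {\mathbb{R}}
\def \E {\mathbb{E}}
\def \tO {\widetilde{O}}
\def \tOm {\widetilde{\Omega}}
\def \md#1{{\:({\rm mod}\ #1)}}

\title{\bf Steiner systems with block size at least four\\ and no parallel classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For each $k\geq 4$ we construct a Steiner system $S(2,k,v)$ with no parallel class for every
sufficiently large order $v\equiv k\md{k(k-1)}$. These are all the large orders at which the
question arises.
\end{abstract}

A {\em Steiner system} $S(2,k,v)$ consists of a set $V$ of $v$ {\em points} and a family of
$k$-subsets of $V$, the {\em blocks}, such that any two points lie in a unique block. Each point
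then lies in $r=(v-1)/(k-1)$ blocks. By a theorem of Wilson \cite{Wil}, if $k$ is fixed and $v$ is
large, then such a system exists precisely when $r$ and $vr/k$ are integers. The systems with $k=3$
are the Steiner triple systems.

A set of blocks that covers every point exactly once is a {\em parallel class}. This requires $k$ to
divide $v$, so the orders of interest are those with $v\equiv k\md{k(k-1)}$. For $k=3$, a conjecture
from the 1980s asserts that each such order $v\geq15$ admits a system with no parallel class (see
\cite{ColRos}). Examples of orders $15$ and $21$ have long been known \cite{ColRos,MatRos}, and
Bryant and Horsley \cite{BryHor} found the first infinite family. In that family $v-2$ has no prime
factor congruent to $3\md4$, so its orders have density zero. For a fixed $k\geq4$ we know of no
published infinite family with $k$ dividing $v$.

Here we prove the analogue of the conjecture for every block size $k\geq4$ and all sufficiently large
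orders. Our method does not apply when $k=3$, and we make no claim about that case. As in
\cite{BryHor}, we label the points with elements of an abelian group so that each block avoiding a
few special points has sum zero. This use of sums goes back at least to Hall and Paige \cite{HalPai},
and designs in which every block has sum zero are studied in \cite{BurNak,CagFalPav}. Unlike the
construction in \cite{BryHor}, ours has a group of only polylogarithmic size. We first find an
integer solution for the numbers of blocks of each kind, using the alternating sums of Graver and
Jurkat \cite{GraJur}, and then realise this solution with a decomposition theorem of Keevash
\cite{KeeCol,KeeII}.

In the other direction, Ray-Chaudhuri and Wilson \cite{RayWil} showed that every large order
$v\equiv k\md{k(k-1)}$ admits a system whose blocks split into parallel classes. Every $S(2,k,v)$ has
disjoint blocks covering all but $o(v)$ points (see \cite{AloKimSpe}), and Montgomery \cite{Mon} proved
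that in a large triple system one can cover all but at most four. Triple systems of order
$1\md6$ in which one cannot cover all but one point are constructed in \cite{BryHorAPC}, and triple
systems with few disjoint parallel classes in \cite{BryColHorWan}.

Given a labelling $\phi$ of the points, call the sum of the labels in a block its {\em weight}. If the
labels of all the points sum to $0$, then so do the weights of the blocks in any parallel class,
whereas the weights of the blocks through a point $u$ sum to $(r-1)\phi(u)$. So if we wish to show
that no choice of blocks covering the special points has total weight $0$, we should arrange that
$(r-1)\phi(u)\neq0$ for the other points $u$. This has two consequences. The group must grow with $v$,
because $r-1$ can be divisible by any given integer, and the label $0$ must be avoided. When $k\geq4$,
two labels in a block of weight $0$ do not determine the rest, and this leaves room to avoid it.

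\begin{theorem}\label{main}
For each integer $k\geq4$ there is an integer $v_0$ such that, for every $v\geq v_0$ with
$v\equiv k\md{k(k-1)}$, there exists an $S(2,k,v)$ having no parallel class.
\end{theorem}

Since $(r+1)(v/k-1)<vr/k$, the blocks of these systems cannot be partitioned into fewer than $r+2$
sets of disjoint blocks. This gives, for $k\geq4$ and large $v$, the bound on the chromatic index that
is obtained for triple systems in \cite{BryColHorWan}.

From now on $k\geq4$ is fixed and $v\equiv k\md{k(k-1)}$ is large. Asymptotic notation refers to
$v\to\infty$, is uniform in all other variables, and has constants depending only on $k$. We write
$\tO(x)$ for a quantity of absolute value at most $x(\log v)^{O(1)}$, and $\tOm(x)$ for a quantity that
is at least $x(\log v)^{-O(1)}$.

By the prime number theorem, the primes between $\log v$ and $5\log v$ have product $v^{4+o(1)}$. So we
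may choose one of them, $p$, that divides neither $r-1$ nor $r-k+1$. Let $s\in\{6,7\}$ have the same
parity as $r$, and let
$$N=s(k-1),\qquad d=2N+3,\qquad G=\Z_p^d.$$
Note that $|G|=\tO(1)$. Define
\begin{align*}
A&=\{g\in G: \text{at most two coordinates of $g$ are zero}\},\\
U&=\{g\in G: \text{at most two coordinates of $g$ are nonzero}\}.
\end{align*}
Then $A=-A$ and $|A|=(1-o(1))|G|$. In particular, for each $j\geq2$, every element of $G$ is a sum of
$j$ elements of $A$.

The {\em special} points will be a point $\infty$, with label $\phi(\infty)=0$, and the points of an
$N$-set $Z$, with labels $(i,i,\ldots,i)$ for $i=1-N,3-N,\ldots,N-1$. The remaining points are
{\em ordinary} and will have labels in $A$. The {\em symbol} of an ordinary point is its label, and
the symbol of a special point is the point itself. A {\em type} is a multiset of $k$ symbols, and its
weight is the sum of the corresponding labels. An {\em ordinary type} consists of $k$ elements of $A$
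and has weight $0$. For $z\in Z$, a {\em $z$-type} consists of $z$ and $k-1$ elements of $A$, and has
weight in $U$. We identify a multiset $T$ with its vector of multiplicities $T(c)$, and write $T-c$
for the result of removing one copy of $c$.

To count pairs, we take a variable $t_c$ for each symbol $c$, and associate with a multiset
$T=\{c_1,\ldots,c_j\}$ the quadratic form
$$e(T)=\sum_{i<i'}t_{c_i}t_{c_{i'}}.$$
For a set $B$ of points, $e(B)$ is the form associated with the multiset of their symbols. We identify a
form $Q$ with its vector of coefficients, write $Q[c,c']$ for the coefficient of $t_ct_{c'}$, and
write $Q(\mathbf 1)$ and $\deg_Q(c)$ for the values of $Q$ and $\partial Q/\partial t_c$ when all the variables
equal $1$. Thus $\sum_c\deg_Q(c)=2Q(\mathbf 1)$.

Let $\|y\|$ denote the sum of the absolute values of the entries of a vector $y$. A subset
$\mathcal X$ of a group $\Lambda$ of integer vectors {\em generates $\Lambda$ efficiently} if each
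$y\in\Lambda$ is a signed sum of $O(\|y\|)$ members of $\mathcal X$. In our applications $\mathcal X$ has
$\tO(1)$ members, each of norm $O(1)$, and we then have the following rounding property.
\begin{itemize}
\item[(R)] If $y\in\Lambda$ and $\|y-\sum_{X\in\mathcal X}\alpha_XX\|=\tO(1)$ for some real numbers
$\alpha_X$, then $y=\sum_{X\in\mathcal X}n_XX$ for some integers $n_X=\alpha_X+\tO(1)$.
\end{itemize}
To see this, apply the definition to $y-\sum\lfloor\alpha_X\rfloor X$. Our first two lemmas provide
efficient generating sets, and the third provides the real numbers.

\begin{lemma}\label{sums}
Let $j\in\{k-1,k\}$ and $g\in G$. The multisets of $j$ elements of $A$ with sum $g$ efficiently
generate the group of all $y\in\Z^A$ such that $\sum_ay(a)=jn$ and $\sum_ay(a)a=ng$ for some integer $n$.
\end{lemma}

\begin{proof}
By subtracting $n$ copies of one of the multisets, we may assume that $n=0$. Let $[a]$ be the unit
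vector indexed by $a$, and write $y\sim y'$ if $y-y'$ is a signed sum of $O(1)$ of the multisets. Call
$x\in G$ {\em good} if $g-x$ is a sum of $j-2$ elements of $A$. Since $j\geq3$, all but $o(|G|)$ elements
are good. If $a,b,a',b'\in A$ and $a+b=a'+b'$ is good, then $[a]+[b]\sim[a']+[b']$.

Suppose that $a,a',c,c'\in A$ and $a-a'=c-c'=x$. For all but $o(|G|)$ elements $b$, both $b$ and
$b+x$ are in $A$ and both $a+b$ and $c+b$ are good. For such a $b$ we have
$$[a]-[a']\sim[b+x]-[b]\sim[c]-[c'].$$
For each $x\in G$, fix a vector $\theta(x)=[a]-[a']$ with $a-a'=x$. Given $x$ and $x'$, there is a $c$
such that $c,c+x,c+x+x'\in A$, and so $\theta(x)+\theta(x')\sim\theta(x+x')$. Now $y$ is a sum of
$\|y\|/2$ vectors $[a]-[a']$ for which the differences $a-a'$ sum to $0$. Hence $O(\|y\|)$ uses of
these relations reduce $y$ to $\theta(0)=0$.
\end{proof}

For an integer form $Q$ in the variables $t_c$ with $c\in A\cup Z$, and for $a\in A$, let
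$$m_Q(a)=\frac{\deg_Q(a)}{k-1}-\sum_{z\in Z}Q[z,a].$$
Let $\Lambda_0$ be the group of all such forms for which
\begin{enumerate}
\item[(1)] $Q[z,z']=0$ for all $z,z'\in Z$;
\item[(2)] $\binom k2$ divides $Q(\mathbf 1)$, and $k-1$ divides $\deg_Q(c)$ for each $c$; and
\item[(3)] $\sum_{a\in A}m_Q(a)a=0$.
\end{enumerate}

\begin{lemma}\label{lattice}
The forms $e(T)$, where $T$ is an ordinary type or a $z$-type for some $z\in Z$, generate $\Lambda_0$
efficiently.
\end{lemma}

\begin{proof}
These forms lie in $\Lambda_0$, because $m_{e(T)}=T$ for an ordinary type and $m_{e(T)}=0$ for a
$z$-type. We reduce a nonzero $Q\in\Lambda_0$ to $0$ in three steps, each of which uses $O(\|Q\|)$ of them.

First let $z\in Z$ and let $y(a)=Q[z,a]$. By (1) and (2), $\sum_ay(a)=(k-1)n$ for some integer $n$. Every
element of $U$ is the weight of a $z$-type, and every element of $G$ is a sum of $d$ elements of $U$.
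So, after subtracting the forms of $d$ suitable $z$-types and updating $y$ and $n$, we may assume that
$\sum_ay(a)a=-n\phi(z)$. By Lemma~\ref{sums} we can now make $y$ zero by using $z$-types of weight $0$.
When this has been done for each $z$, only variables indexed by $A$ remain in $Q$.

Now $m_Q=\deg_Q/(k-1)$, and the entries of this vector sum to a multiple of $k$ by (2). So, by (3) and
Lemma~\ref{sums}, we can use ordinary types to make $\deg_Q$ zero.

It follows that $Q$ is unchanged when $t_{a_0}$ is subtracted from every variable, where
$a_0=(1,\ldots,1)\in A$. Changing the coordinates of an element of $A$ to $1$, one at a time, keeps it in
$A$. Thus $Q$ is a signed sum of at most $d^2\|Q\|$ products $(t_a-t_{a'})(t_b-t_{b'})$ in which
$a,a',b,b'\in A$ and each of $a-a'$ and $b-b'$ has at most one nonzero coordinate. Consider one of these.
Each coordinate of $a+b+\phi(z)$ is zero for at most one $z\in Z$. Since $d<3N$, there is a $z$ with
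$a+b+\phi(z)\in A$. So, even when $k=4$, there is a multiset $R$ of $k-3$ elements of $A$ such that
$\{z,a,b\}+R$ has weight $0$. We have
$$(t_a-t_{a'})(t_b-t_{b'})=e(\{z,a,b\}+R)-e(\{z,a',b\}+R)-e(\{z,a,b'\}+R)+e(\{z,a',b'\}+R),$$
and all four multisets on the right are $z$-types.
\end{proof}

Call a function $F$ of two group elements {\em even} if $F(a,b)=F(b,a)=F(-a,-b)$ for all $a$ and $b$.

\begin{lemma}\label{real}
There are real functions as follows, each invariant under permutations of its arguments and taking only
values $1+o(1)$.
\begin{enumerate}
\item[{\rm(a)}] For each $g\in G$, a function $\pi_g$ on the tuples in $A^{k-1}$ with sum $g$, such that
$\pi_{-g}(-\mathbf a)=\pi_g(\mathbf a)$ and
$$\sum_{a_2,\ldots,a_{k-1}}\pi_g(a,a_2,\ldots,a_{k-1})=|G|^{k-3}\quad\text{for all $a\in A$.}$$
\item[{\rm(b)}] For any even function $F$ on $A^2$ with values $1+o(1)$, a function $\pi$ on the tuples in
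$A^k$ with sum $0$, such that
$$\sum_{a_3,\ldots,a_k}\pi(a,b,a_3,\ldots,a_k)=|G|^{k-3}F(a,b)\quad\text{for all $a,b\in A$.}$$
\end{enumerate}
\end{lemma}

\begin{proof}
We use the supremum norm on functions, and the corresponding norm on operators.

(a) Given $a_1\in G$, choose $a_2,\ldots,a_{k-1}\in G$ uniformly at random subject to $\sum a_i=g$. For
$\psi:G\to\R$, let
$$M_0\psi(a_1)=\E\sum_i\psi(a_i),\qquad
M\psi(a_1)=\E\Big(1_{\{a_2,\ldots,a_{k-1}\in A\}}\sum_i\psi(a_i)\Big).$$
Each of $a_2,\ldots,a_{k-1}$ is uniform on $G$, so $M-M_0$ has norm $o(1)$. Also $M_0\psi=\psi+(k-2)\bar\psi$,
where $\bar\psi$ is the mean of $\psi$, so $M_0$ has an inverse of norm $O(1)$. Hence $M\psi=1$ has a
unique solution, and this solution is $1/(k-1)+o(1)$. Take $\pi_g=\sum_i\psi(a_i)$. The relation between
$\pi_g$ and $\pi_{-g}$ follows from uniqueness and the fact that $A=-A$.

(b) Extend $F$ to $G^2$ with the value $1$. Given $a_1,a_2\in G$, choose $a_3,\ldots,a_k\in G$ uniformly
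subject to $\sum a_i=0$. Define operators on the space of even functions on $G^2$ by
$$M_0\psi(a_1,a_2)=\E\sum_{i<j}\psi(a_i,a_j),\qquad
M\psi(a_1,a_2)=\E\Big(1_{\{a_3,\ldots,a_k\in A\}}\sum_{i<j}\psi(a_i,a_j)\Big).$$
Again $M-M_0$ has norm $o(1)$. Let $R_0$ average a function over all of $G^2$, and let $R_1$ and $R_2$
average it over its first and second arguments. Let $R_3=R_0$ if $k\geq5$, and if $k=4$ let $R_3\psi(a,b)$
be the average of $\psi$ over the pairs with sum $a+b$. On even functions,
$$M_0=I+(k-2)(R_1+R_2)+\tbinom{k-2}2R_3.$$
(Evenness is needed here when $k=4$, as then $a_3+a_4=-(a_1+a_2)$.) The operators $R_0$ and $R_i-R_0$, for
$i=1,2,3$, are idempotents of norm at most $2$, and the product of any two of them is zero. As $M_0-I$ is
a nonnegative combination of them, $M_0^{-1}$ is $I$ minus a combination of them with coefficients in
$[0,1]$, and so has norm $O(1)$. Thus $M\psi=F$ has an even solution $\psi=1/\binom k2+o(1)$. Take
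$\pi=\sum_{i<j}\psi(a_i,a_j)$.
\end{proof}

We next state the special case that we need of Keevash's theorem on generalised partite decompositions
(\cite[Theorem 3.2]{KeeCol}, which is a case of \cite[Theorem 7.8]{KeeII}).

\begin{theorem}[Keevash]\label{keevash}
There is an integer $h=h(k)\geq2$ such that the following holds for any fixed $C$ and all large $n$. Let
$T$ be a multiset of size $k$. Let $\Gamma$ be a graph whose vertices are partitioned into sets $V_a$, one
for each distinct $a\in T$, with $n/2\leq|V_a|\leq n$. Let $\delta_{ab}$ be the density of $\Gamma$ between
$V_a$ and $V_b$, or within $V_a$ if $a=b$. Suppose that
\begin{enumerate}
\item[{\rm(i)}] for some positive integer $m$, there are $mT(a)T(b)$ edges between $V_a$ and $V_b$ whenever
$a\neq b$ and $m\binom{T(a)}2$ edges within each $V_a$, and each nonzero $\delta_{ab}$ is at least $(\log n)^{-C}$;
\item[{\rm(ii)}] for each $a$ and each $u\in V_a$, the vector giving the numbers of neighbours of $u$ in the
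parts is an integer multiple of $T-a$; and
\item[{\rm(iii)}] for each $b$ and each $j\leq h$, any distinct vertices $u_1\in V_{a_1},\ldots,u_j\in V_{a_j}$
have $(1\pm n^{-1/10})|V_b|\prod_i\delta_{a_ib}$ common neighbours in $V_b$.
\end{enumerate}
Then the edges of $\Gamma$ can be partitioned into copies of $K_k$, each having exactly $T(a)$ vertices in
$V_a$ for every $a$.
\end{theorem}

The number of labels grows with $v$, so we apply this theorem to one type at a time.

\begin{lemma}\label{decomp}
Let $\Gamma$ be a graph on at most $v$ vertices, labelled by $\phi$ with elements of $A$, whose complement
has maximum degree $O(1)$. Suppose that the set $V_a$ of vertices with label $a$ has size $q+O(1)$ for each
$a\in A$, where $q=\tOm(v)$, and that
\begin{enumerate}
\item[{\rm(a)}] $\sum_{uu'\in E(\Gamma)}t_{\phi(u)}t_{\phi(u')}=\sum_Tn_Te(T)$, where $T$ runs over all
ordinary types and the $n_T$ are integers with $n_T=\tOm(v^2)$; and
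\item[{\rm(b)}] for each vertex $u$ there is an integer $j_u$ such that $u$ has $(k-1)j_u$ neighbours and their
labels sum to $-j_u\phi(u)$.
\end{enumerate}
Then the edges of $\Gamma$ can be partitioned into copies of $K_k$, each of weight $0$.
\end{lemma}

\begin{proof}
We first decide how many copies of each type will contain each vertex. Fix $a\in A$. For $u\in V_a$, let
$y_u\in\Z^A$ count the neighbours of $u$ according to their labels. Differentiating (a) with respect to $t_a$ gives
$$\sum_{u\in V_a}y_u=\sum_{T\ni a}T(a)n_T\,(T-a).$$
Each entry of each $y_u$ is $q+O(1)$, so $y_u$ is at distance $\tO(1)$ from the mean $\bar y$ of these vectors.
Steinitz's lemma states that vectors of norm at most $1$ in an $n$-dimensional normed space, with sum zero,
can be ordered so that every partial sum has norm at most $n$ (see \cite{GriSev}). So we can list $V_a$ as
$u_1,u_2,\ldots$ with $\|y_{u_1}+\cdots+y_{u_i}-i\bar y\|=\tO(1)$ for all $i$. The multisets $T-a$ are precisely
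the multisets of $k-1$ elements of $A$ with sum $-a$. Hence, by (b), Lemma~\ref{sums} and (R), there are
integers $D_T(i)=iT(a)n_T/|V_a|+\tO(1)$ such that
$$y_{u_1}+\cdots+y_{u_i}=\sum_{T\ni a}D_T(i)\,(T-a).$$
We may take $D_T(0)=0$ and $D_T(|V_a|)=T(a)n_T$. Let $d_T(u_i)=D_T(i)-D_T(i-1)$, and for $u\in V_a$ and $b\in A$ let
$$\kappa_T(u,b)=d_T(u)\cdot(T-a)(b),$$
with $\kappa_T(u,b)=0$ when $a\notin T$. Then $\sum_T\kappa_T(u,b)=y_u(b)$. Also, $\sum_{u\in V_a}\kappa_T(u,b)$
is $n_TT(a)T(b)$ if $a\neq b$, and is $2n_T\binom{T(a)}2$ if $a=b$.

We now colour the edges of $\Gamma$ with ordinary types so that each vertex $u$ has exactly $\kappa_T(u,b)$
edges of colour $T$ to $V_b$. To begin, give each edge between $V_a$ and $V_b$ (where possibly $a=b$) the
colour $T$ with probability
$$\alpha_T(a,b)=\frac{\sum_{u\in V_a}\kappa_T(u,b)}{\sum_{u\in V_a}y_u(b)},$$
independently of the other edges. This expression is symmetric in $a$ and $b$, it is either $0$ or $\tOm(1)$,
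and $\kappa_T(u,b)=\alpha_T(a,b)q+\tO(1)$ for $u\in V_a$. By Chernoff's bound we can fix an outcome with
the following property.
\begin{itemize}
\item[($*$)] For each $b\in A$, each $j\leq h$, any distinct vertices $x_1,\ldots,x_j$ and any colours
$T_1,\ldots,T_j$, the number of $x\in V_b$ such that $x_ix$ has colour $T_i$ for every $i$ is
$q\prod_i\alpha_{T_i}(\phi(x_i),b)+O(v^{0.6})$.
\end{itemize}
In particular, each degree is within $O(v^{0.6})$ of its required value. We correct the colouring in two
stages, which together make $\tO(v^{1.6})$ recolourings. Call a vertex {\em busy} once at least $v^{0.7}$
recolourings have been made at it. There will only ever be $\tO(v^{0.9})$ busy vertices.

In the first stage we make the number of edges of colour $T$ between $V_a$ and $V_b$ equal to its required
value $n_Te(T)[a,b]$, for all $T$, $a$ and $b$. We do this by repeatedly moving an edge with no busy endpoint
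from a colour that has too many edges between $V_a$ and $V_b$ to one that has too few. Such an edge exists
because the former colour has $\tOm(v^2)$ edges there. This takes $\tO(v^{1.6})$ steps. Afterwards each degree
is wrong by $O(v^{0.7})$, and the total of these errors is $\tO(v^{1.6})$.

For the second stage, fix for each unordered pair of (possibly equal) labels $a,b$ a colour $T_0$ with
$\alpha_{T_0}(a,b)>0$. Suppose that $T\neq T_0$ and that some vertex in $V_a$ has the wrong number of edges of
colour $T$ to $V_b$. Since the total is correct, some $u\in V_a$ has too many and some $u'\in V_a$ has too few.
Choose a vertex $x\in V_b$ that is not busy such that $ux$ has colour $T$ and $u'x$ has colour $T_0$, and
exchange these two colours. This reduces both errors, and otherwise changes only the degrees of $u$ and $u'$ in
colour $T_0$ to $V_b$. Each vertex acts as $u$ or $u'$ only $\tO(v^{0.7})$ times, so only $\tO(v^{0.7})$
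recolourings are ever made at any vertex. Thus ($*$) guarantees $\tOm(v)$ choices for $x$ throughout. When the
process ends, the degrees in the colours $T\neq T_0$ are correct, and hence so are those in colour $T_0$.

Finally, consider the graph of colour $T$ on the union of the sets $V_a$ with $a\in T$. It satisfies (i) and (ii)
of Theorem~\ref{keevash}, with $m=n_T$, and its densities are $(1+O(1/q))\alpha_T(a,b)$. It satisfies (iii)
because ($*$) still holds with error term $\tO(v^{0.7})$. So it decomposes into copies of $K_k$ of type $T$.
\end{proof}

\begin{proof}[\rm\bf Proof of Theorem \ref{main}]
We construct a system in which the labels of all the points sum to $0$, each block containing $\infty$ has
weight in $A$, each other block that meets $Z$ has weight in $U$, and each remaining block has weight $0$.

We begin with the blocks containing $\infty$. Partition $Z$ into sets $Z_1,\ldots,Z_s$ of size $k-1$, each
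having a nonzero label sum. To do so, cut the list $1-N,3-N,\ldots,N-1$ into consecutive runs and, if $s$ is odd,
exchange the last term of the middle run with the first term of the next. Each $Z_i\cup\{\infty\}$ is a
block. Its weight is a nonzero multiple of $(1,\ldots,1)$, and so is in $A$.

Partition the $d$ coordinates into sets $D_1,D_2,D_3$ of size at most $\lceil d/3\rceil$, and let
$D_j=\emptyset$ for $4\leq j\leq k-1$. For $w\in A$ and $1\leq j\leq k-1$, let $w^{(j)}$ agree with $w$ on $D_j$
and be zero elsewhere, and let
$$a_j(w)=(r-1)^{-1}\big(w+(r-k)w^{(j)}\big).$$
By the choice of $p$, the map $a_j$ multiplies each coordinate by a nonzero constant, and so permutes $A$.
Also $a_1(w)+\cdots+a_{k-1}(w)=w$. Since $r-s$ is even, there are integers $n_w=(r-s)/|A|+O(1)$, for $w\in A$,
that sum to $r-s$ and satisfy $n_w=n_{-w}$. For each $w\in A$ take $n_w$ blocks, each consisting of $\infty$ and
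$k-1$ new ordinary points with labels $a_1(w),\ldots,a_{k-1}(w)$. These blocks have weight $w$. We now have a
set $V$ of $1+r(k-1)=v$ points.

Let $V_a$ be the set of ordinary points with label $a$, let $f(a)=|V_a|$, and let $q=(k-1)(r-s)/|A|$. Then
$f(a)=f(-a)=q+O(1)$. In particular, the labels of all the points sum to $0$. If $u$ is the $j$th ordinary point
of a block of weight $w$, we say that $u$ has {\em position} $j$ and {\em demand}
$$\beta(u)=(r-1)\phi(u)-w=(r-k)w^{(j)}.$$
For each $a$ and $j$ there are $q/(k-1)+O(1)$ points of $V_a$ with position $j$, and they all have the same demand.

The other blocks through an ordinary point $u$ must have total weight $\beta(u)$. To plan how this weight will be
shared among the points of $Z$, we define a random {\em splitting} $(w_z)_{z\in Z}\in U^Z$ of $\beta(u)$.
Let $\ell=\lceil d/6\rceil$, and note that $2\ell+3\leq N$ because $N\geq18$. For each $j$, fix a partition of
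$D_j$ into $\ell$ possibly empty sets of size at most $2$. Suppose that $u$ has position $j$. For each of
these $\ell$ sets $J$, choose a uniformly random pair of vectors supported on $J$ whose sum agrees with $\beta(u)$
on $J$. Also choose a uniformly random set of two coordinates, and a uniformly random triple of vectors supported
on it with sum $0$. Assign these $2\ell+3$ vectors and $N-2\ell-3$ zero vectors to the points of $Z$ in a
uniformly random order.

The entries of every possible splitting sum to $\beta(u)$, and each possible splitting has probability
$\tOm(1)$. Each chosen vector is uniform among those supported on its set of coordinates. So the distribution
$\nu_j$ of $w_z$ depends only on $j$, and not on $z$ or $\beta(u)$. Let $\nu$ be the average of
$\nu_1,\ldots,\nu_{k-1}$. Then $\nu(w)=\nu(-w)=\tOm(1)$ for all $w\in U$.

We next decide the types of all the remaining blocks. For each pair $z,z'$ of points lying in different sets
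$Z_i$, fix a {\em joining type} of weight $0$ consisting of $z$, $z'$ and $k-2$ elements of $A$. Let
$$P=e(V)-\sum_{B\ni\infty}e(B)-\sum_{T\text{ joining}}e(T).$$
This form does not involve $t_\infty$, and we claim that it is in $\Lambda_0$. Condition (1) is clear, and (2) holds
because $k-1$ divides $v-1$ and $\binom k2$ divides $\binom v2$. If $a\in A$ occurs $\lambda(a)$ times in all the
joining types together, then
$$m_P(a)=\big((r-1)f(a)-\lambda(a)\big)-\big(Nf(a)-2\lambda(a)\big)=(r-1-N)f(a)+\lambda(a).$$
We have $\sum_af(a)a=0$. Each $z$ is in $N-k+1$ joining types, and so
$\sum_a\lambda(a)a=-(N-k+1)\sum_z\phi(z)=0$. Thus (3) holds.

We now approximate $P$ by a positive real combination. For each $z\in Z$, each $w\in U$ and each tuple
$\mathbf a\in A^{k-1}$ with sum $w-\phi(z)$, take the $z$-type formed by $z$ and $\mathbf a$ with coefficient
$$\frac{q\,\nu(w)\,\pi_{w-\phi(z)}(\mathbf a)}{(k-1)|G|^{k-3}},$$
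where $\pi_{w-\phi(z)}$ is given by Lemma~\ref{real}(a). These coefficients are $\tOm(v)$ and their sum is $O(v)$.
Counted with these coefficients, each $a\in A$ occurs exactly $q\nu(w)$ times in the $z$-types of weight $w$. So the
corresponding combination $P_1$ of forms has $P_1[z,a]=q=P[z,a]+O(1)$.

Consider the terms that involve only variables indexed by $A$. In $P_1$ these are invariant under
$t_a\mapsto t_{-a}$, because $\nu$, the functions $\pi_g$ and the set of labels of $Z$ are all symmetric under
negation. The same is true in $P$, apart from the $O(1)$ joining types. In $e(V)$ these terms are
$\frac12(\sum_a f(a)t_a)^2-\frac12\sum_a f(a)t_a^2$, and all other contributions to $P-P_1$ have norm $O(v)=o(q^2)$.
Hence $P-P_1$ is at distance $\tO(1)$ from a form
$$P_2=\tfrac12q^2\sum_{a,b\in A}F(a,b)t_at_b$$
in which $F$ is even and has values $1+o(1)$. Let $\pi$ be given by Lemma~\ref{real}(b). Then $P_2$ is obtained by
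taking, for each $\mathbf a\in A^k$ with sum $0$, the ordinary type formed by $\mathbf a$ with coefficient
$q^2\pi(\mathbf a)/(k(k-1)|G|^{k-3})$.

By Lemma~\ref{lattice} and (R), there are integers $n_T$, indexed by the ordinary types and the $z$-types, that are
within $\tO(1)$ of these real coefficients and satisfy
\begin{equation}\label{pairs}
e(V)=\sum_{B\ni\infty}e(B)+\sum_{T\text{ joining}}e(T)+\sum_Tn_Te(T).
\end{equation}
Each $n_T$ is positive, and $n_T=\tOm(v^2)$ for each ordinary type $T$.

Our next task is to choose a splitting for each ordinary point that is consistent with \eqref{pairs}. Fix $a\in A$.
Let $I(z,w)$ be the number of occurrences of $a$ in those types on the right of \eqref{pairs} that contain $z$ and
have weight $w$, counted with multiplicity. Then $I(z,w)=q\nu(w)+\tO(1)$ for $w\in U$, and the coefficient of
$t_zt_a$ shows that $\sum_wI(z,w)=f(a)$. Now differentiate \eqref{pairs} with respect to $t_a$. Setting each
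variable equal to $1$ shows that $a$ occurs $rf(a)$ times in all. Replacing each variable by the corresponding label
shows that the sum over these occurrences of the weight minus $a$ is $-f(a)a$. So the sum of the weights is
$(r-1)f(a)a$. Removing the contribution of the blocks containing $\infty$, and recalling that ordinary and joining
types have weight $0$, we obtain
\begin{equation}\label{demand}
\sum_{z\in Z}\sum_{w\in U}I(z,w)w=\sum_{u\in V_a}\beta(u).
\end{equation}

Give each $u\in V_a$ a possible splitting $(w_z(u))_{z\in Z}$ so that, for each position, the number of points
receiving each splitting is within $1$ of its expected value. Each possible splitting is then used $\tOm(v)$ times. Let
$$y(z,w)=I(z,w)-|\{u\in V_a:w_z(u)=w\}|.$$
Then $\|y\|=\tO(1)$ and $\sum_wy(z,w)=0$ for each $z$, and \eqref{demand} gives $\sum_{z,w}y(z,w)w=0$. Let
$\langle z,w\rangle$ be the unit vector indexed by $(z,w)$ minus that indexed by $(z,0)$, so that
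$y=\sum y(z,w)\langle z,w\rangle$. Suppose that $z,z',z''\in Z$ are distinct, and that $g,g',g''$ have sum $0$ and are
supported on a common set of two coordinates. There are two possible splittings for position $1$ that have entries
$g,g',g''$ and $0,0,0$ at $z,z',z''$ and agree elsewhere. By changing one point from one of these to the other, we can
add to $y$ or subtract from it the vector
$$\langle z,g\rangle+\langle z',g'\rangle+\langle z'',g''\rangle.$$
Taking $g''=0$ shows that, up to $O(1)$ such moves, $\langle z,g\rangle=-\langle z',-g\rangle$ whenever $z\neq z'$.
So $\langle z,g\rangle$ does not depend on $z$, and we may write it as $\langle g\rangle$. It then follows that
$\langle g\rangle+\langle g'\rangle=\langle g+g'\rangle$ whenever $g$ and $g'$ are supported on a common set of two
coordinates. We can therefore break each term of $y$ into terms supported on single coordinates, and combine those
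on each coordinate. As $\sum y(z,w)w=0$, this reduces $y$ to $0$ in $\tO(1)$ moves. There are enough points to
perform these moves, and afterwards each possible splitting is still used $\tOm(v)$ times. We do this for every $a\in A$.

We can now construct the remaining blocks that meet $Z$. For each joining type, with special points $z$ and $z'$,
form a block of that type using ordinary points $u$ with $w_z(u)=w_{z'}(u)=0$. There are $\tOm(v)$ such points with
each label, so we can ensure that all the ordinary points chosen for these $O(1)$ blocks lie in different blocks
through $\infty$.

Then consider each $z\in Z$ in turn. By the choice of the splittings, the ordinary points not yet in a block with $z$
can be partitioned into parts of size $k-1$ such that adding $z$ to each part gives $n_T$ blocks of each $z$-type
$T$, with each point $u$ in a block of weight $w_z(u)$. Among these partitions, choose one whose parts contain as few
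previously covered pairs as possible. Suppose that some point $u$ is in such a pair. Each ordinary point is in at most
$N+1$ earlier blocks, so only $O(1)$ parts are joined to the part of $u$ by a previously covered pair. Hence some point
$u'$ with $\phi(u')=\phi(u)$ and $w_z(u')=w_z(u)$ lies in a different part that is not so joined. Exchanging $u$ and
$u'$ contradicts our choice. So the new blocks cover no pair for a second time.

Every pair containing a special point is now covered exactly once. Let $\Gamma$ be the graph on the ordinary points
formed by the uncovered pairs. Its complement has maximum degree $O(1)$, and \eqref{pairs} shows that it satisfies (a) of
Lemma~\ref{decomp}. To check (b), let $u\in V_a$ and suppose that $u$ is in $r-j_u$ of the blocks constructed so far,
so that it has $(k-1)j_u$ neighbours in $\Gamma$. The entries of its splitting sum to $\beta(u)$, and so these blocks have
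total weight $(r-1)a$. Their points other than $u$ therefore have label sum $(j_u-1)a$. The labels in $V\setminus\{u\}$
sum to $-a$, so the labels of the neighbours of $u$ sum to $-j_ua$. Thus Lemma~\ref{decomp} provides blocks of weight
$0$ that complete an $S(2,k,v)$.

It remains to show that this system has no parallel class. The weights of the blocks in such a class would sum to the
total of all the labels, which is $0$. Exactly one of these blocks contains $\infty$. Its weight is in $A$, and so has at
least $d-2=2N+1$ nonzero coordinates. At most $N$ of the other blocks meet $Z$, and the weight of each of these has at
most two nonzero coordinates. All the rest have weight $0$. So in some coordinate exactly one block of the class has
nonzero weight, and the weights cannot sum to $0$.
\end{proof}

\end{document}
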